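\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wt}{wt}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[The Newton polytope of chromatic symmetric functions]{The Newton polytope of chromatic symmetric functions \\ via K\H{o}nig's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The chromatic symmetric function of a graph records the sizes of the color classes of its proper colorings. Matherne, Morales, and Selover proved that, for the incomparability graph of a (3+1)-free poset, these size vectors are exactly the lattice points of a permutahedron. We give a short, self-contained proof. By K\H{o}nig's theorem, one of the two missing relations in any copy of 2+2 can be added to the poset without changing the set of size vectors. Repeating this step leads to a unit interval order, where a two-case induction shows that the greedy coloring is dominant. Neither the structure theory of (3+1)-free posets nor the modular relation is needed.
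\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

A proper coloring of a finite graph $G$ assigns positive integers to the vertices so that adjacent vertices receive different values. Stanley \cite{St95} collected all such colorings in the \emph{chromatic symmetric function}
\[
X_G(\mathbf{x})=\sum_{f\text{ proper}}\ \prod_{v\in V(G)}x_{f(v)} .
\]
Much of the work on $X_G$ concerns the incomparability graphs $G(P)$ of (3+1)-free posets $P$. For these graphs, Gasharov \cite{Ga} proved that $X_G$ is Schur positive. Stanley and Stembridge \cite{StSt} conjectured that it is $e$-positive. Guay-Paquet \cite{GP} reduced their conjecture to the indifference graphs $G(d)$ of Dyck paths $d$, and Hikita \cite{Hi} proved it.

A more basic question is which monomials occur in $X_G$. Following Monical--Tokcan--Yong \cite{MTY}, a polynomial is \emph{SNP} if every lattice point of its Newton polytope is the exponent of one of its monomials. Matherne--Morales--Selover \cite{MMS} proved this property for $X_{G(P)}$ and found the polytope. Their theorem does not follow from Schur positivity alone, since Matherne and Morales \cite{MM} recently found a Schur positive chromatic symmetric function that is not SNP.

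\subsection{Main results}

For a partition $\lambda$ with at most $k$ parts, padded with zeros, let $\mathcal{P}^{(k)}_\lambda\subset\R^k$ be the convex hull of the rearrangements of $(\lambda_1,\ldots,\lambda_k)$. If $\lambda$ has more than $k$ parts, let $\mathcal{P}^{(k)}_\lambda=\varnothing$. We give a new proof of the following theorem.

\begin{theorem}[{Matherne--Morales--Selover \cite[Theorem 1.3]{MMS}}]\label{thm:main}
In each of the following cases, and for every $k$, the polynomial $X_G(x_1,\ldots,x_k)$ is SNP with Newton polytope $\mathcal{P}^{(k)}_\lambda$.
\begin{enumerate}
\item (Proposition~\ref{prop:cobip}) $G$ is co-bipartite with $n$ vertices, and $\lambda=2^\nu1^{n-2\nu}$, where $\nu$ is the size of a maximum matching in the complement of $G$.
\item (Theorem~\ref{thm:dyck}) $G=G(d)$ for a Dyck path $d$, and $\lambda=\lambda^{\gr}(d)$ is the weight of the greedy coloring.
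\item (Theorem~\ref{thm:poset}) $G=G(P)$ for a (3+1)-free poset $P$, and $\lambda=\lambda(P)$, where $\lambda_1+\cdots+\lambda_j$ is the largest size of a union of $j$ chains of $P$.
\end{enumerate}
\end{theorem}

The partition in (3) is the Greene--Kleitman partition of $P$ \cite{GK,Gr}, although we use no results about it. In \cite{MMS} it is defined by a procedure on part listings, and Proposition~\ref{prop:agree} shows that the two descriptions agree.

The difficult case is (3). The proof in \cite{MMS}, the only one we know of, encodes $P$ as a part listing using the structure theorem of Guay-Paquet--Morales--Rowland \cite{GPMR}. It then uses the modular relation and the dual bases of \cite{GP} to write $X_{G(P)}$ as a convex combination, and compares the supports of the terms. We replace all of these steps by one local statement, Lemma~\ref{lem:key}:
\begin{quote}
\emph{If $a<b$ and $a'<b'$ form a copy of 2+2 in a (3+1)-free poset, then one of the relations $a<b'$ and $a'<b$ can be added so that the result is a (3+1)-free poset with the same coloring weights.}
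\end{quote}
This reduces (3) to (2). For (2), a direct count replaces the recoloring induction of \cite{MMS}. The only results that we use without proof are the classical theorems of Rado and K\H{o}nig, stated in Section~\ref{sec:background}.

Several ingredients have earlier sources. The overall plan, to find a dominant coloring and then apply Stanley's nice property \cite{St98}, is that of \cite{MMS}. Recoloring inside a homogeneous pair of cliques was used by Chudnovsky--Ovetsky \cite{CO} and King--Reed \cite{KR} to delete edges while preserving the chromatic number. Our step deletes a single edge in the manner of \cite[Lemma 2.3]{KR}, and the point is that it preserves both the set of weights and the class of (3+1)-free posets. The pairs that we use are close relatives of the tangles of \cite{GPMR} and the square-connected pairs of \cite{CK}. Crew--Haithcock--Reynes--Spirkl \cite[Section 5.3]{CHRS} proved directly that every 2+2 lies in a homogeneous pair of cliques, and used this to obtain Guay-Paquet's convex combination without the structure theorem.

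\subsection{Outline}

Section~\ref{sec:background} reduces Theorem~\ref{thm:main} to the existence of a dominant coloring. Sections~\ref{sec:cobip}, \ref{sec:dyck}, and~\ref{sec:poset} find such a coloring in the three cases, which completes the proof. Section~\ref{sec:further} contains the comparison with part listings and a remark on complexity.

\section{Background}\label{sec:background}

\subsection{Weights and the dominance order}

The \emph{weight} of a coloring $f$ is the sequence $\wt(f)=(|f^{-1}(1)|,|f^{-1}(2)|,\ldots)$. Let $W(G)$ be the set of weights of proper colorings of $G$. This set is closed under rearrangement. We identify $\N^k$ with the sequences of nonnegative integers that vanish after position $k$, so that $X_G(x_1,\ldots,x_k)$ has support $W(G)\cap\N^k$.

For two such sequences, write $\alpha\preceq\beta$ if they have the same sum and $\alpha_1+\cdots+\alpha_j\le\beta_1+\cdots+\beta_j$ for all $j$. Let $\alpha^+$ be the weakly decreasing rearrangement of $\alpha$. A proper coloring $g$ is \emph{dominant} if $\alpha\preceq\wt(g)$ for all $\alpha\in W(G)$. The existence of a dominant coloring, and its weight, depend only on $W(G)$. That weight is a partition, because it dominates its own rearrangements.

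\subsection{Two classical theorems}

\begin{theorem}[Rado \cite{Ra}]\label{thm:rado}
The lattice points of $\mathcal{P}^{(k)}_\lambda$ are the vectors $\alpha\in\N^k$ with $\alpha^+\preceq\lambda$.
\end{theorem}

If $\lambda$ has more than $k$ parts, then both sets are empty. For a graph $H$, let $\nu(H)$ be the size of a maximum matching.

\begin{theorem}[K\H{o}nig \cite{Ko}]\label{thm:konig}
A finite bipartite graph $H$ has a set of $\nu(H)$ vertices that meets every edge.
\end{theorem}

\subsection{Stanley's nice property}

A graph is \emph{claw-free} if no vertex has three pairwise nonadjacent neighbors. The next proposition combines Rado's theorem with \cite[Proposition 1.6]{St98}, whose color-swapping proof we include.

\begin{proposition}\label{prop:nice}
Let $G$ be a claw-free graph with a dominant coloring of weight $\lambda$. Then $X_G(x_1,\ldots,x_k)$ has support $\mathcal{P}^{(k)}_\lambda\cap\Z^k$. In particular, it is SNP with Newton polytope $\mathcal{P}^{(k)}_\lambda$.
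\end{proposition}

\begin{proof}
Every $\alpha\in W(G)$ satisfies $\alpha^+\preceq\lambda$. By Theorem~\ref{thm:rado}, it remains to show that every partition $\mu\preceq\lambda$ lies in $W(G)$. Among the $\alpha\in W(G)$ with $\mu\preceq\alpha$, choose one that minimizes $\sum_t|\alpha_t-\mu_t|$, and suppose that $\alpha\ne\mu$. Let $i$ be the first index with $\alpha_i>\mu_i$, and $j$ the first with $\alpha_j<\mu_j$. Then $i<j$, so $\alpha_i>\mu_i\ge\mu_j>\alpha_j$.

In a proper coloring of weight $\alpha$, the vertices colored $i$ or $j$ induce a bipartite graph. Its degrees are at most two because $G$ is claw-free, so its components are paths and even cycles. Since $\alpha_i>\alpha_j$, some component has exactly one more vertex of color $i$ than of color $j$. Swapping the two colors on that component lowers $\alpha_i$ by one and raises $\alpha_j$ by one. The new weight still dominates $\mu$, since the partial sums of $\alpha$ exceed those of $\mu$ in positions $i,\ldots,j-1$. It is also closer to $\mu$, a contradiction.
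\end{proof}

\section{Chromatic symmetric functions of co-bipartite graphs}\label{sec:cobip}

A graph $G$ is \emph{co-bipartite} if its complement $\overline{G}$ is bipartite.

\begin{proposition}\label{prop:cobip}
Let $G$ be co-bipartite with $n$ vertices, and let $\nu=\nu(\overline G)$. Then $X_G(x_1,\ldots,x_k)$ is SNP with Newton polytope $\mathcal{P}^{(k)}_\lambda$, where $\lambda=2^\nu1^{n-2\nu}$.
\end{proposition}

\begin{proof}
Independent sets of $G$ have at most two vertices, so $G$ is claw-free. The color classes of size two form a matching of $\overline G$, and a maximum matching gives a dominant coloring of weight $\lambda$. Apply Proposition~\ref{prop:nice}.
\end{proof}

A co-bipartite piece of a larger graph can also be governed by its matching number. Disjoint cliques $A$ and $B$ of a graph $G$ form a \emph{homogeneous pair} if every vertex outside $A\cup B$ is adjacent to all or none of $A$, and to all or none of $B$. Let $H_G(A,B)$ be the bipartite graph of nonadjacent pairs between $A$ and $B$.

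\begin{lemma}\label{lem:pair}
Let $(A,B)$ be a homogeneous pair in $G$, and let $G'$ differ from $G$ only in edges between $A$ and $B$. If $\nu(H_G(A,B))=\nu(H_{G'}(A,B))$, then $W(G)=W(G')$.
\end{lemma}

\begin{proof}
A proper coloring of $G'$ is injective on $A$ and on $B$. If $m$ colors appear on both sets, they determine a matching of size $m$ in $H_{G'}(A,B)$. Hence $H_G(A,B)$ also has a matching of size $m$. Permute the colors within $A$, and within $B$, so that each shared color occupies the two ends of an edge of this matching. The weight is unchanged, and the new coloring is proper for $G$ on $A\cup B$. No conflict arises with an outside vertex, since that vertex is adjacent to all or none of each clique, and each clique keeps its set of colors. Thus $W(G')\subseteq W(G)$, and the reverse inclusion follows by symmetry.
\end{proof}

\section{Chromatic symmetric functions of Dyck paths}\label{sec:dyck}

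A Dyck path $d$ from $(0,0)$ to $(n,n)$ is determined by the heights $h(1),\ldots,h(n)$ of its east steps. The functions $h\colon[n]\to[n]$ that arise are exactly the weakly increasing ones with $h(u)\ge u$ for all $u$. In the \emph{indifference graph} $G(d)$ on $[n]$, vertices $u<v$ are adjacent if and only if $v\le h(u)$. The \emph{greedy coloring} $g$ visits $1,\ldots,n$ in order, and gives each vertex the least color that is absent from its earlier neighbors. Let $\lambda^{\gr}(d)=\wt(g)$.

\begin{theorem}\label{thm:dyck}
The greedy coloring of $G(d)$ is dominant, and $X_{G(d)}(x_1,\ldots,x_k)$ is SNP with Newton polytope $\mathcal{P}^{(k)}_{\lambda^{\gr}(d)}$.
\end{theorem}

\begin{proof}
Fix a proper coloring $f$ and an integer $j\ge1$. Let $N_f(v)$ be the number of vertices $u\le v$ with $f(u)\le j$, and define $N_g(v)$ in the same way. We prove $N_f(v)\le N_g(v)$ by induction on $v$, the case $v=0$ being trivial. If $g(v)\le j$, then
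\[
N_f(v)\le N_f(v-1)+1\le N_g(v-1)+1=N_g(v).
\]
Suppose that $g(v)>j$. Since $h$ is weakly increasing, $v$ and its earlier neighbors form a clique $\{p+1,\ldots,v\}$ with $0\le p<v$. On this clique, each of the colors $1,\ldots,j$ is used exactly once by $g$ and at most once by $f$. Hence
\[
N_f(v)\le N_f(p)+j\le N_g(p)+j=N_g(v).
\]
Taking $v=n$ for every $j$ shows that $g$ is dominant. The later neighbors of a vertex also form a clique, so $G(d)$ is claw-free and Proposition~\ref{prop:nice} applies.
\end{proof}

\begin{remark}
The dominance of the greedy coloring is due to Chow \cite{Ch} and, independently, to \cite[Section 4.2]{MMS}. See \cite{YG} for a related greedy algorithm that finds a largest $j$-colorable subgraph of an interval graph.
\end{remark}

\section{Chromatic symmetric functions of (3+1)-free posets}\label{sec:poset}

The \emph{incomparability graph} $G(P)$ of a finite poset $P$ joins distinct elements that are incomparable, so the color classes of a proper coloring are chains. The poset is \emph{(3+1)-free} if no element is incomparable to every member of a three-element chain. Equivalently, $G(P)$ is claw-free.

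\subsection{Crossing relations}

Write $D(x)=\{z: z<x\}$ and $U(x)=\{z:z>x\}$ for the down-set and up-set of $x$. In any poset, an element $w$ is incomparable to every member of a chain $x<y<z$ exactly when $x\not<w$ and $w\not<z$. So $P$ is (3+1)-free if and only if it satisfies the following semiorder axiom \cite{SS}:
\begin{equation}\label{eq:semi}
x<y<z\quad\Longrightarrow\quad x<w\ \text{ or }\ w<z\qquad\text{for every }w.
\end{equation}
Taking $w=x$ shows that an irreflexive relation satisfying \eqref{eq:semi} is transitive. Hence every such relation defines a (3+1)-free poset.

Two relations $a<b$ and $a'<b'$ \emph{cross} if $a\not<b'$ and $a'\not<b$, that is, if they form a copy of 2+2. In a (3+1)-free poset, crossing relations satisfy
\begin{equation}\label{eq:twins}
D(a)=D(a')\qquad\text{and}\qquad U(b)=U(b').
\end{equation}
Indeed, if $x<a$, then \eqref{eq:semi} for $x<a<b$ and $w=a'$ gives $x<a'$. If $b<z$, then \eqref{eq:semi} for $a<b<z$ and $w=b'$ gives $b'<z$. The reverse inclusions follow by symmetry.

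The next lemma is the classical description of unit interval orders.

\begin{lemma}\label{lem:uio}
If $P$ is (3+1)-free and no two of its relations cross, then $G(P)\cong G(d)$ for a Dyck path $d$.
\end{lemma}

\begin{proof}
Since no relations cross, any two down-sets are nested, and so are any two up-sets. By \eqref{eq:semi}, if $D(w)\subsetneq D(y)$ then $U(y)\subseteq U(w)$. List the elements as $v_1,\ldots,v_n$ by increasing $|D|$, breaking ties by decreasing $|U|$. Along this list the down-sets weakly increase and the up-sets weakly decrease. The first property gives $U(v_i)=\{v_j:j>h(i)\}$ for some $h(i)\le n$, and the second shows that $h$ is weakly increasing. Finally, $h(i)\ge i$ because $v_i\notin U(v_i)$. Thus $h$ describes the required path.
\end{proof}

\subsection{Reduction to unit interval orders}

\begin{lemma}\label{lem:key}
Let $a<b$ and $a'<b'$ be crossing relations of a (3+1)-free poset $P$. Then adding a suitable one of the two relations $a<b'$ and $a'<b$ gives a (3+1)-free poset $P'$ with $W(G(P'))=W(G(P))$.
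\end{lemma}

\begin{proof}
Form a graph whose nodes are the relations $x<y$ of $P$, two nodes being adjacent when they cross. Let $C$ be the connected component of $a<b$. Let $A$ be the set of lower ends, and $B$ the set of upper ends, of the relations in $C$.

\emph{The pair $(A,B)$ is homogeneous in $G(P)$.} By \eqref{eq:twins}, all elements of $A$ have the same down-set, and all elements of $B$ have the same up-set. So $A$ and $B$ are antichains. They are disjoint, since each element of $B$ lies above an element of $A$. Let $z\notin A\cup B$. Then $z$ is below all or none of $A$. Suppose that $x<y$ and $x'<y'$ are crossing members of $C$, and that $x<z$. Then $x'<z$, for otherwise $x<z$ would cross $x'<y'$ and $z$ would lie in $B$. As $C$ is connected, $z$ is above all or none of $A$. The same argument with the order reversed applies to $B$.

\emph{Choice of the new relation.} Let $H=H_{G(P)}(A,B)$ be the graph of comparable pairs between $A$ and $B$. By Theorem~\ref{thm:konig}, some set $K$ of $\nu(H)$ vertices meets every edge of $H$. In particular, $K$ contains $a$ or $b$. After exchanging the names of the two crossing relations if necessary, $K$ contains $a$ or $b'$. Then $K$ meets every edge of $H+ab'$, so $\nu(H+ab')=\nu(H)$. Let $P'$ be obtained from $P$ by adding the single relation $a<b'$.

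\emph{The result is a (3+1)-free poset.} The enlarged relation is irreflexive because $a\ne b'$, so it suffices to check \eqref{eq:semi}. A sequence $x<y<z$ that uses the new relation has the form $a<b'<z$ or $x<a<b'$. By \eqref{eq:twins}, we then have $a<b<z$ or $x<a'<b'$ in $P$, respectively. This is a chain of $P$ with the same two ends, so \eqref{eq:semi} for $P$ gives the required conclusion.

Finally, $G(P')$ is $G(P)$ with the edge $ab'$ deleted, and Lemma~\ref{lem:pair} gives $W(G(P'))=W(G(P))$.
\end{proof}

\begin{example}
The choice of relation matters. Let $P$ have six elements and the relations $a<b$, $c<b$, $a'<b'$, and $a'<c'$. Its dominant weight is $(2,2,1,1)$. Here $A=\{a,a',c\}$, $B=\{b,b',c'\}$, and $K=\{a',b\}$. Adding $a'<b$ leaves no crossing relations and preserves the weights. Adding $a<b'$ instead creates a coloring of weight $(2,2,2)$, with classes $\{a,b'\}$, $\{c,b\}$, and $\{a',c'\}$.
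\end{example}

\subsection{Main result for (3+1)-free posets}

\begin{theorem}\label{thm:poset}
Let $P$ be a (3+1)-free poset. Then $G(P)$ has a dominant coloring, and its weight $\lambda=\lambda(P)$ is determined by the condition that $\lambda_1+\cdots+\lambda_j$ is the largest size of a union of $j$ chains. Moreover, $X_{G(P)}(x_1,\ldots,x_k)$ is SNP with Newton polytope $\mathcal{P}^{(k)}_{\lambda(P)}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:key} as long as two relations cross. Each step adds a relation, so the process stops. By Lemma~\ref{lem:uio}, we obtain a Dyck path $d$ with $W(G(P))=W(G(d))$. By Theorem~\ref{thm:dyck}, the graph $G(P)$ has a dominant coloring, of weight $\lambda=\lambda^{\gr}(d)$. Since $G(P)$ is claw-free, Proposition~\ref{prop:nice} gives the last assertion.

The first $j$ classes of a dominant coloring are chains of total size $\lambda_1+\cdots+\lambda_j$. Conversely, any union of $j$ chains can be properly colored with $1,\ldots,j$, and the remaining elements can be given distinct larger colors. By dominance, the union has at most $\lambda_1+\cdots+\lambda_j$ elements.
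\end{proof}

\section{Further remarks}\label{sec:further}

\subsection{Relation with part listings}

We check that $\lambda(P)$ is the partition $\lambda^{\gr}(P)$ of \cite[Section 5.3]{MMS}, whose definition we recall. A \emph{part listing} is a finite sequence of parts. Each part is a single vertex placed on a nonnegative integer level, or a bipartite graph whose two sides are placed on consecutive levels. In the associated poset, $x<y$ if $y$ is at least two levels above $x$. If $y$ is exactly one level above $x$, then $x<y$ when the part of $x$ precedes that of $y$, or when $xy$ is an edge of a part. There are no other relations.

Take a part listing of $P$. For each bipartite part $H$, with $r$ lower and $s$ upper vertices, let $j$ be the largest number of edges that $H$ shares with a matching of size $\min(r,s)$ in $K_{r,s}$. In the notation of \cite{MMS}, this is the largest $j$ with $q_j\neq0$. Replace $H$ by its vertices, kept on their levels and listed as single parts in the order
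\[
\begin{cases}
s-j\text{ upper, then }r\text{ lower, then }j\text{ upper} & \text{if }r\ge s,\\
j\text{ lower, then }s\text{ upper, then }r-j\text{ lower} & \text{if }r<s.
\end{cases}
\]
The incomparability graph of the final listing is an indifference graph $G(d)$, as one sees by ordering its vertices by level and then by position. By definition, $\lambda^{\gr}(P)=\lambda^{\gr}(d)$.

\begin{proposition}\label{prop:agree}
For every part listing of $P$, this procedure gives $\lambda^{\gr}(P)=\lambda(P)$.
\end{proposition}

\begin{proof}
Every matching of $H$ extends to a matching of size $\min(r,s)$ in $K_{r,s}$, so $j=\nu(H)$. The two sides of $H$ form a homogeneous pair in the incomparability graph, since vertices on the same side have the same relations with all vertices outside $H$. The replacement changes only the relations between the two sides. It turns them into a copy of $K_{r,j}$ or $K_{j,s}$, whose matching number is again $j$. By Lemma~\ref{lem:pair}, each replacement preserves the set of weights. Hence $W(G(d))=W(G(P))$, and the two dominant weights coincide.
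\end{proof}

\subsection{Complexity}

If $P$ has $n$ elements, then Lemma~\ref{lem:key} is applied at most $\binom n2$ times, and each application needs one connected component and one minimum vertex cover of a bipartite graph. So $\lambda(P)$ can be computed in polynomial time. The coefficient of $\mathbf{x}^\alpha$ in $X_{G(P)}$ is nonzero exactly when $\alpha^+\preceq\lambda(P)$, which recovers the polynomial-time nonvanishing test of \cite[Section 7.5]{MMS}.

\end{document}
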